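\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bcube}{{\overline{\square}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\mSm}{\mathrm{mSm}}
\newcommand{\mH}{\mathrm{mH}}
\newcommand{\Pair}{\mathrm{Pair}}
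\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\MTh}{MTh}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the Gysin sequence with modulus]{A short proof of blow-up excision, the tame Hasse--Arf theorem and the Gysin sequence with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koizumi, Miyazaki and Saito proved that their motivic homotopy category of $\Q$-modulus pairs has smooth blow-up excision, a tame Hasse--Arf theorem and, over a normal base, a Gysin sequence.
We give a short self-contained proof of all three statements.
After a common reduction to the origin of affine space, they follow from the two blow-up descriptions of the graph of scalar multiplication on $\PP^n$.
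The Gysin sequence is obtained directly in every codimension and without logarithmic geometry.
As a consequence, it holds over any quasi-compact and quasi-separated base, and already in the pointed unstable category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two basic tools of Morel--Voevodsky's motivic homotopy theory concern a closed immersion $Z\subset X$ of smooth schemes.
One computes the motive of the blow-up $\Bl_ZX$.
The other, homotopy purity, identifies $X/(X-Z)$ with the Thom space of the normal bundle \cite[\S3, Theorem 2.23]{MV}.
Their proofs contract affine spaces, so they have to be reconsidered in any theory where $\A^1$ is not contractible.

One such theory is the \emph{motivic homotopy theory with ramification filtrations} of Koizumi--Miyazaki--Saito \cite{KMS}.
It is built from smooth schemes with a normal crossing divisor whose rational coefficients bound ramification.
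The open complement $X-Z$ is replaced there by the blow-up together with its exceptional divisor.
The main structural theorem of \cite{KMS}, stated in \S1.1 of that paper, provides analogues of both tools.
It also shows that multiplicities in $(0,1]$ cannot be told apart.
The purity statement is much the longest part to prove. Its proof passes through logarithmic motives, which forces the base to be normal.

In this paper we derive the whole theorem directly from the definition of the category.
The argument is shorter, and it makes no use of normality.

\subsection{Overview of the proof}

Let $S$ be a quasi-compact and quasi-separated (qcqs) scheme.
Let $\mSm_S$ be the category of log-smooth $\Q$-modulus pairs over $S$, and put $\bcube=(\PP^1,[\infty])$; the definitions are recalled in \S\ref{ss:pairs}.
Let $\cC$ be the $\infty$-category $\Spc_*$ of pointed spaces, $\Spt$ of spectra, or $\Mod_\Lambda$ of modules over a connective commutative ring spectrum.
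The category $\mH(S,\cC)$ of \cite{KMS} is the localization of $\cC$-valued Nisnevich sheaves on $\mSm_S$ at the projections $\cX\otimes\bcube\to\cX$ and the SNC blow-ups.
It is pointed and cocomplete, and it is stable for $\cC=\Spt,\Mod_\Lambda$.
Apart from this, we use only the defining properties of the motive functor $\M\colon\mSm_S\to\mH(S,\cC)$:
\begin{itemize}
\item[(Nis)] $\M(\varnothing)=0$, and $\M$ takes elementary Nisnevich squares to coCartesian squares.
\item[(CI)] $\M$ inverts the projections $\cX\otimes\bcube\to\cX$.
\item[(BI)] $\M$ inverts SNC blow-ups.
\end{itemize}
In the following statement, and throughout, the pullback of a divisor $D$ is again written $D$.

\begin{theorem}\label{main}
Let $S$ be a qcqs scheme and $\cC\in\{\Spt,\Mod_\Lambda\}$.
Take $\cX=(X,D)\in\mSm_S$ and a smooth closed subscheme $Z\subset X$ transversal to $|D|$, and let $E\subset\Bl_ZX$ be the exceptional divisor.
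\begin{enumerate}
\item \textup{(Smooth blow-up excision)} The square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\M(E,D)\ar[r]\ar[d]&\M(\Bl_ZX,D)\ar[d]\\
\M(Z,D)\ar[r]&\M(X,D)
}}
\end{equation}
is coCartesian.
\item \textup{(Tame Hasse--Arf theorem)} If $Z$ is a divisor and $\varepsilon\in(0,1]\cap\Q$, then
\begin{equation}\label{eq:tha}
\M(X,D+Z)\to\M(X,D+\varepsilon Z)
\end{equation}
is an equivalence.
\item \textup{(Gysin sequence)} Let $\cN_ZX=(\mathrm{N}_ZX,D)$ be the normal bundle and $\MTh(\cN_ZX)$ its Thom space \textup{(Definition \ref{def:thom})}. There is a canonical cofiber sequence
\[
\M(\Bl_ZX,D+E)\to\M(\cX)\to\MTh(\cN_ZX).
\]
It is functorial for morphisms $f\colon\cX'\to\cX$ with $f^{-1}(Z)=Z'$ as schemes.
\end{enumerate}
For $\cC=\Spc_*$, statement \textup{(3)} holds unchanged, and the total cofiber of \eqref{eq:square} and the cofiber of \eqref{eq:tha} vanish.
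\end{theorem}

Parts (1) and (2), with their unstable forms, are due to \cite{KMS}.
So is the cofiber sequence in (3) when $S$ is normal and $\cC$ is stable.

One application of (Nis), Proposition \ref{reduction}, reduces each part to the origin $o\in\A^n$.
Let $H=\PP^n-\A^n$, and let $\Gamma$ be the closure of the graph of the birational self-map $(x,t)\mapsto(tx,t)$ of $\PP^n\times\PP^1$.
Its two projections are blow-ups:
\[
\Bl_{(H\times0)\sqcup(o\times\infty)}(\PP^n\times\PP^1)\;\cong\;\Gamma\;\cong\;\Bl_{(o\times0)\sqcup(H\times\infty)}(\PP^n\times\PP^1).
\]
The first description contracts $(\PP^n,\varepsilon H)$ for all $n$ and all $\varepsilon\leq1$, and this leads to (1) and (2).
For (3), the deformation to the normal cone of $o\in\A^n$ is the vector bundle $\OO(-1)^{\oplus n}$ on $\PP^1$.
Read near $t=\infty$, the two descriptions say that its projective completion and $\PP^n\otimes\bcube$ have a common SNC blow-up.
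So its Thom space is equivalent to that of its fiber at $0$ and to that of its fiber at $1$, which gives (3).

\subsection{Relation with earlier proofs}

The proof of (3) in \cite[\S5]{KMS} builds on Matsumoto's Gysin triangle for divisors \cite{Mat}.
It reduces to codimension one by means of (1), establishes a second, modified blow-up excision theorem, and then constructs a homotopy on a blown-up surface.
The local computations in the last two steps take place in the logarithmic category.
They are brought back using (2) and the comparison theorem of \cite[\S4]{KMS}, which is where normality enters.
Our proof of (3) has none of these steps, and it uses neither (1) nor (2).

The proofs of (1) and (2) in \cite[\S3]{KMS} are already short, and our gain there is smaller.
We keep their strategy, which for (1) is that of Kelly--Saito \cite{KS}.
We merge the inductive computation of $\M(\PP^n,H)$ and the contraction of $(\PP^1,\varepsilon[\infty])$ into one lemma.
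Its proof is the multiplication homotopy of \cite[Lemma 5.1.1]{KMSY} and \cite[\S2]{KMS}, run in $n$ variables.

The closest precedent for our proof of (3) is the logarithmic Gysin theorem of Binda--Park--{\O}stv{\ae}r, \cite[Theorem 7.5.4]{BPO} and \cite[\S3.2]{LogHom}.
The idea of untwisting the deformation space by a blow-up over $t=\infty$ is theirs.
See also Park \cite[\S\S3, 5]{Park}, who uses it again and shows that logarithmic Thom spaces do not change under twisting by a boundary divisor.
These arguments rely on the absence of multiplicities in logarithmic geometry, and do not apply as they stand to modulus pairs (Remark \ref{rem:log}).
What we add is that the untwisting can be done on projective completions.
There it is a classical elementary transformation, and the multiplicities match exactly.

The remaining ingredients are known, and we include their proofs.
The reduction to affine space is that of \cite[\S3, Lemma 2.28]{MV} and \cite[Lemma 8]{KS}; stating it once for all applications follows Hoyois \cite[\S3]{Hoy}.
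The projective model of the Thom space is taken from \cite{BPO} and \cite[\S5]{KMS}.
The same model is the target of Tang's Gysin map for motivic spectra \cite{Tang}.

\subsection*{Notation and conventions}

We fix $S$ and $\cC\in\{\Spc_*,\Spt,\Mod_\Lambda\}$.
Products, affine spaces and projective spaces are over $S$, and $\Sm_S$ is the category of smooth separated $S$-schemes of finite type.
\emph{Coordinates} are functions that define an \'etale morphism to an affine space.
Projective bundles parametrize lines.
The \emph{total cofiber} of a square is the cofiber of the map from the pushout to the last vertex.
In a stable $\infty$-category it vanishes exactly when the square is coCartesian.

\section{Reduction to the origin of affine space}

\subsection{Modulus pairs and closed pairs}\label{ss:pairs}

We recall the definitions of \cite[\S2]{KMS}.
An object of $\mSm_S$ is a pair $\cX=(X,D)$, with $X\in\Sm_S$ and $D$ an effective relative $\Q$-Cartier divisor that is locally of the form $\sum r_i\dv(z_i)$ for coordinates $z_i$ and $r_i\in\Q_{\geq0}$.
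We call such coordinates \emph{adapted}.
A morphism $(X',D')\to(X,D)$ is an $S$-morphism $f$ with $f(X'-|D'|)\subset X-|D|$ and $D'\geq f^*D$.
The tensor product is $(X,D)\otimes(X',D')=(X\times X',D+D')$, and a smooth scheme is regarded as a pair with zero divisor.

An \emph{SNC blow-up} is a morphism $(\Bl_CX,D)\to(X,D)$ whose center $C\subset|D|$ is cut out, near each of its points, by some members of a system of adapted coordinates.
SNC blow-ups are stable under tensoring with any object.
An \emph{elementary Nisnevich square} over $(X,D)$ is one of schemes over $X$, with each vertex given the pullback of $D$.

\begin{definition}
A \emph{closed pair} $(\cX,Z)$ consists of $\cX=(X,D)\in\mSm_S$ and a smooth closed subscheme $Z\subset X$ \emph{transversal} to $|D|$.
This means that near each point of $Z$ there are coordinates $(z,x)=(z_1,\dots,z_m,x_1,\dots,x_n)$ with\footnote{In \cite{KMS} the coordinates are only asked to describe $|D|$ and $Z$. This is equivalent. On the fiber over $S$ through the given point, unique factorization shows that the $z_i$ defining branches of $|D|$ through that point agree, up to units, with members of an adapted system. Substituting the latter leaves the morphism to affine space \'etale at that point.}
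\begin{equation}\label{eq:coord}
D=\textstyle\sum_i r_i\dv(z_i),\qquad Z=\{x_1=\dots=x_n=0\}.
\end{equation}
A morphism $(\cX',Z')\to(\cX,Z)$ is a morphism $f\colon\cX'\to\cX$ with $f^{-1}(Z)=Z'$ as schemes.
We denote this category by $\Pair$, and by $\Pair^1$ the full subcategory where $Z$ is a divisor, possibly empty.
A closed pair is \emph{standard} if it is $(\cY\otimes\A^n,Y\times0)$ for some $\cY=(Y,D)\in\mSm_S$ and $n\geq0$.
\end{definition}

\subsection{Excisive functors}

A closed pair $(\cX,Z)$ pulls back along any \'etale morphism $X'\to X$ in $\Sm_S$.

\begin{definition}
A functor $\Phi$ from $\Pair$ or $\Pair^1$ to $\mH(S,\cC)$ is \emph{excisive} if
\begin{itemize}
\item[(a)] for every $(\cX,Z)$, it takes elementary Nisnevich squares over $X$ to coCartesian squares, and
\item[(b)] $\Phi(\cX,\varnothing)=0$ for every $\cX$.
\end{itemize}
\end{definition}

An excisive functor inverts every \emph{\'etale neighborhood} of $Z$, that is, every \'etale $X'\to X$ which is an isomorphism over $Z$.
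To see this, apply (a) and (b) to the square formed by $X'$ and $X-Z$.

\begin{example}\label{ex:excisive}
Let $F$ be a functor to $\mSm_S$ such that $F(\cX,Z)$ lies naturally over $X$ and is compatible, together with its divisor, with \'etale base change on $X$.
Then $\M\circ F$ satisfies (a), by (Nis) and the stability of elementary Nisnevich squares under base change.
Condition (a) passes to colimits of functors.
Since blow-ups commute with \'etale base change, the following functors satisfy (a):
the total cofiber of \eqref{eq:square}, the cofiber of \eqref{eq:tha} on $\Pair^1$, and
\[
\M_Z(\cX):=\cofib\bigl(\M(\Bl_ZX,D+E)\to\M(X,D)\bigr).
\]
They vanish for $Z=\varnothing$, so they are excisive.
\end{example}

\begin{proposition}\label{reduction}
A natural transformation $\alpha\colon\Phi\to\Psi$ of excisive functors on $\Pair$ or $\Pair^1$ is an equivalence if it is one on all standard pairs in that category.
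In particular, an excisive functor that vanishes on standard pairs is zero.
\end{proposition}

\begin{lemma}\label{zariski}
Let $T\in\Sm_S$ be the union of quasi-compact opens $T_1,\dots,T_k$, where $k\geq1$.
Let $\alpha$ be a natural transformation between two functors from the quasi-compact opens of $T$ to $\mH(S,\cC)$, both taking the squares $(U\cap U',U,U',U\cup U')$ to coCartesian squares.
If $\alpha$ is an equivalence on every quasi-compact open of every $T_i$, then it is an equivalence on $T$.
\end{lemma}

\begin{proof}
For $k>1$ put $T'=T_1\cup\dots\cup T_{k-1}$.
By induction on $k$, $\alpha$ is an equivalence on $T'$, $T_k$ and $T'\cap T_k$.
Now take pushouts.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By Lemma \ref{zariski} and (b), we may assume that coordinates \eqref{eq:coord} exist on all of $X$.
Then $z\colon Z\to\A^m$ is \'etale and separated.
The morphisms
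\[
X\xleftarrow{\ \mathrm{pr}_1\ }X\times_{\A^m}Z\xrightarrow{\ (\mathrm{pr}_2,\,x)\ }Z\times\A^n
\]
are base changes of $Z\to\A^m$ and of $X\to\A^m\times\A^n$, so they are \'etale.
The two pullbacks of $D$ to the middle term agree, because $D$ comes from $\A^m$.
The preimages of $Z$ and of $Z\times0$ are both equal to $Z\times_{\A^m}Z$, in which the diagonal is open and closed.
The complement of the diagonal in $Z\times_{\A^m}Z$ is therefore a finitely presented closed subscheme of the middle term.
Removing it leaves $X'\in\Sm_S$, which is an \'etale neighborhood both of $Z\subset X$ and of $Z\times0\subset Z\times\A^n$.
Hence $\alpha$ on $(\cX,Z)$ is equivalent to $\alpha$ on the standard pair $((Z,D)\otimes\A^n,Z\times0)$.
\end{proof}

\section{Blow-up excision and the tame Hasse--Arf theorem}

In this section $n\geq1$.
We write points of $\PP^n$ as $[x_0:x]$ with $x=(x_1,\dots,x_n)$, and put $H=\{x_0=0\}$, $\A^n=\PP^n-H$ and $o=[1:0]$.

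\subsection{The graph of scalar multiplication}

Let $\sigma$ be the automorphism
\[
\sigma([x_0:x],t)=([x_0:tx],t)
\]
of $\PP^n\times\Gm$ over $\Gm$.
Let $\Gamma\subset\PP^n\times\PP^n\times\PP^1$ be the scheme-theoretic closure of its graph.
Define $p_1,p_2\colon\Gamma\to\PP^n\times\PP^1$ and $\mu\colon\Gamma\to\PP^n$ by
\[
p_1(a,b,t)=(a,t),\qquad p_2(a,b,t)=(b,t),\qquad\mu(a,b,t)=b.
\]

\begin{lemma}\label{graph}
The morphism $p_1$ is the blow-up along $(H\times0)\sqcup(o\times\infty)$, and $p_2$ is the blow-up along $(o\times0)\sqcup(H\times\infty)$.
If $F$ is the exceptional divisor of $p_1$, then
\begin{equation}\label{eq:pole}
\mu^*H+F=p_1^*(H\times\PP^1+\PP^n\times\infty).
\end{equation}
\end{lemma}

\begin{proof}
Write $t=v/u$ in homogeneous coordinates.
The first component of $\sigma$ is given by the sections $ux_0,vx_1,\dots,vx_n$ of $\OO(1,1)$.
Let $J$ be the ideal they generate.
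It equals $(x_0,v)$ where some $ux_i$ with $i\geq1$ is invertible, and $(u,x_1,\dots,x_n)$ where $vx_0$ is invertible.
It is the unit ideal where one of the sections is invertible.
These opens cover $\PP^n\times\PP^1$, so $J$ is the ideal of $(H\times0)\sqcup(o\times\infty)$.

The chosen generators embed the blow-up of $J$ as a closed subscheme of $\PP^n\times\PP^n\times\PP^1$, which over $\Gm$ is the graph of $\sigma$.
Effective Cartier divisors pull back to effective Cartier divisors on a blow-up, so the part over $\Gm$ is schematically dense.
Hence the blow-up is $\Gamma$.
Under this embedding, the section $ux_0$ is the product of an equation of $F$ and the equation of $\mu^*H$, which is \eqref{eq:pole}.
Exchanging $u$ and $v$ replaces $\sigma$ by $\sigma^{-1}$ and gives the claim for $p_2$.
\end{proof}

\subsection{Motive of $(\PP^n,\varepsilon H)$}

\begin{lemma}\label{contract}
For $\cY\in\mSm_S$ and $\varepsilon\in(0,1]\cap\Q$, the projection $\M(\cY\otimes(\PP^n,\varepsilon H))\to\M(\cY)$ is an equivalence, with inverse the section $o$.
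\end{lemma}

\begin{proof}
By Lemma \ref{graph}, $p_1$ underlies an SNC blow-up $\cG\to(\PP^n,\varepsilon H)\otimes\bcube$.
By \eqref{eq:pole}, the divisor of $\cG$ is
\[
\mu^*(\varepsilon H)+\varepsilon F+(1-\varepsilon)\,p_1^*(\PP^n\times\infty),
\]
so $\mu$ is a morphism $\cG\to(\PP^n,\varepsilon H)$.

Put $\iota_0(a)=(a,o,0)$ and $\iota_1(a)=(a,a,1)$.
Over $\A^n\times\A^1$ the scheme $\Gamma$ is the graph of $(x,t)\mapsto tx$.
So both maps land in $\Gamma$ on the schematically dense open $\A^n$, and hence on all of $\PP^n$.
As $p_1\iota_\nu$ is the section $t=\nu$, each $\iota_\nu$ is a morphism $(\PP^n,\varepsilon H)\to\cG$.

Tensor with $\cY$ and apply $\M$.
Then $\iota_0$ and $\iota_1$ are sections of the same map, induced by $(a,b,t)\mapsto a$, and this map is an equivalence by (BI) and (CI).
So they are homotopic.
Therefore the identity $\mu\iota_1$ is homotopic to $\mu\iota_0$, which is the projection followed by the section $o$.
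The other composite is the identity of $\M(\cY)$.
\end{proof}

\subsection{Smooth blow-up excision}

\begin{theorem}\label{SBU}
For every closed pair, the total cofiber of \eqref{eq:square} is zero.
\end{theorem}

We state the next lemma for vector bundles, as it will be used again in \S\ref{sec:gysin}.

\begin{lemma}\label{sections}
Let $(Y,D)\in\mSm_S$ and let $V$ be a vector bundle of positive rank on $Y$.
Let $\widetilde V$ be the blow-up of $\overline V=\PP(\OO\oplus V)$ along the zero section, $E$ the exceptional divisor, and $H_V=\PP(V)$ the divisor at infinity.
Then the inclusions
\[
\M(E,D)\to\M(\widetilde V,D+H_V)\qquad\text{and}\qquad\M(H_V,D)\to\M(\widetilde V,D+E)
\]
are equivalences.
\end{lemma}

\begin{proof}
Projection from the zero section identifies $\widetilde V$ with $\PP(\OO\oplus L)$ over $\PP(V)$, where $L$ is the tautological line bundle.
The divisors $E$ and $H_V$ are the disjoint sections $\PP(\OO)$ and $\PP(L)$.
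Over an open $U\subset\PP(V)$ on which $L$ is trivial, both $(\widetilde V,D+H_V)$ and $(\widetilde V,D+E)$ are thus isomorphic to $(U,D)\otimes\bcube$.
By (CI) and Lemma \ref{zariski}, $\M$ inverts their projections to $(\PP(V),D)$.
The two inclusions are sections of these projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SBU}]
By Proposition \ref{reduction}, we need only treat a standard pair.
In codimension $0$ the horizontal arrows of \eqref{eq:square} are identities.
In codimension $n\geq1$, the standard pair is an open neighborhood of $Y\times o$ in $(\cY\otimes(\PP^n,H),Y\times o)$, so we may treat this pair instead.
For it, the upper arrow of \eqref{eq:square} is an equivalence by Lemma \ref{sections}, and the lower arrow by Lemma \ref{contract}.
\end{proof}

\subsection{Tame Hasse--Arf theorem}

\begin{theorem}\label{THA}
For every object of $\Pair^1$ and every $\varepsilon\in(0,1]\cap\Q$, the cofiber of \eqref{eq:tha} is zero.
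\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, we need only treat $(\cY\otimes\A^1,Y\times0)$.
Through $x\mapsto[x:1]$, this is an open neighborhood of $Y\times H$ in $(\cY\otimes\PP^1,Y\times H)$.
For the latter pair, \eqref{eq:tha} is the morphism
\[
\M(\cY\otimes(\PP^1,H))\to\M(\cY\otimes(\PP^1,\varepsilon H))
\]
over $\M(\cY)$.
It is an equivalence by Lemma \ref{contract}.
\end{proof}

Theorems \ref{SBU} and \ref{THA} give parts (1) and (2) of Theorem \ref{main}, and their unstable forms.

\section{Gysin sequence}\label{sec:gysin}

From the previous section we need only Lemmas \ref{graph} and \ref{sections}.

\subsection{Thom space}

\begin{definition}[{\cite[\S5]{KMS}}]\label{def:thom}
Let $\cY=(Y,D)\in\mSm_S$, let $V$ be a vector bundle on $Y$, and put $\cV=(V,D)$.
The \emph{Thom space} of $\cV$ is $\MTh(\cV)=\M_Y(\cV)$, where $Y\subset V$ is the zero section.
\end{definition}

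\begin{lemma}\label{thom}
If $V$ has positive rank, there is an equivalence
\[
\MTh(\cV)\simeq\cofib\bigl(\M(H_V,D)\to\M(\overline V,D)\bigr),
\]
natural for pullback of $V$ along morphisms $\cY'\to\cY$ in $\mSm_S$.
\end{lemma}

\begin{proof}
Since $V$ is an open neighborhood of $Y$ in $\overline V$, Example \ref{ex:excisive} identifies $\MTh(\cV)$ with the cofiber of $\M(\widetilde V,D+E)\to\M(\overline V,D)$.
Precompose with the second equivalence of Lemma \ref{sections}.
All the morphisms of schemes involved commute with pullback.
\end{proof}

\subsection{Deformation to the normal cone}

Let $U_0=\PP^1-\{\infty\}$ and $U_\infty=\PP^1-\{0\}$, with coordinates $t$ and $1/t$.
Let $(\cX,Z)$ be a closed pair and $I$ the ideal of $Z$.
The deformation space $\Def_ZX$ (cf.\ \cite[Chapter 5]{Ful}) is the affine $(X\times\PP^1)$-scheme which is $X\times U_\infty$ over $U_\infty$, and the relative spectrum of
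\[
\OO_X[t,I/t]\subset\OO_X[t,1/t]
\]
over $U_0$.
It contains $Z\times\PP^1$, cut out by $I$ on the first chart and by $I/t$ on the second.
The construction is functorial on $\Pair$ and commutes with \'etale base change on $X$.

Put $\cD_ZX=(\Def_ZX,D+[\infty])$.
Coordinates \eqref{eq:coord} on $X$ give coordinates $(z,1/t,x)$ over $U_\infty$ and $(z,t,x/t)$ over $U_0$, and the part lying over $X-Z$ is $(X-Z)\times U_\infty$.
Hence $(\cD_ZX,Z\times\PP^1)$ is a closed pair.
The fiber at $t=1$ is $X$, and the fiber at $t=0$ is the spectrum $\mathrm{N}_ZX$ of $\bigoplus_jI^j/I^{j+1}$.
Their inclusions are natural morphisms of closed pairs
\[
(\cX,Z)\xrightarrow{\ i_1\ }(\cD_ZX,Z\times\PP^1)\xleftarrow{\ i_0\ }(\cN_ZX,Z).
\]

\begin{theorem}\label{purity}
For every closed pair, both morphisms in
\begin{equation}\label{eq:zigzag}
\M_Z(\cX)\xrightarrow{\ i_1\ }\M_{Z\times\PP^1}(\cD_ZX)\xleftarrow{\ i_0\ }\MTh(\cN_ZX)
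\end{equation}
are equivalences.
\end{theorem}

By definition, $\M_Z(\cX)$ is the cofiber of $\M(\Bl_ZX,D+E)\to\M(\cX)$.
The diagram \eqref{eq:zigzag} involves no choices and is functorial on $\Pair$.
So Theorem \ref{purity} gives part (3) of Theorem \ref{main} for each of our three choices of $\cC$.

\subsection{An elementary transformation}

Let $n\geq1$.
Glue $\A^n\times U_0$ to $\A^n\times U_\infty$ over $\Gm$, identifying a point of the first with its image under $\sigma$ in the second.
The result is a vector bundle $R\cong\OO(-1)^{\oplus n}$ on $\PP^1$.
Its projective completion $\overline R$ is glued in the same way from $\PP^n\times U_0$ and $\PP^n\times U_\infty$.
Since $\sigma$ is the identity on $H\times\Gm$, the divisor at infinity is $H_R=H\times\PP^1$.

\begin{lemma}\label{fiber}
For $\cY\in\mSm_S$ and $\nu\in\{0,1\}$, the inclusion $\PP^n\times\nu\subset\PP^n\times U_0\subset\overline R$ induces an equivalence
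\[
\M(\cY\otimes\PP^n)\to\M(\cY\otimes(\overline R,[\infty])).
\]
\end{lemma}

\begin{proof}
Let $W$ be obtained by gluing $\PP^n\times U_0$ and $\Gamma|_{U_\infty}$ along the isomorphism $p_1$ over $\Gm$.
Since $p_2=\sigma p_1$ over $\Gm$, there are morphisms over $\PP^1$
\[
\PP^n\times\PP^1\longleftarrow W\longrightarrow\overline R
\]
which are the identity over $U_0$, and are $p_1$ and $p_2$ respectively over $U_\infty$.
By Lemma \ref{graph}, they are the blow-ups along $o\times\infty$ and along $H\times\infty$.
Both centers are linear subspaces of the fiber at $\infty$.
Giving all three schemes the pullback of $[\infty]$, we therefore obtain two SNC blow-ups
\[
\PP^n\otimes\bcube\longleftarrow(W,[\infty])\longrightarrow(\overline R,[\infty]).
\]
They commute with the inclusions of $\PP^n\times\nu$, because $\nu\in U_0$.
Tensor with $\cY$ and apply $\M$.
The inclusion into the left term becomes an equivalence by (CI), and so the other two do by (BI).
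\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
The three terms of \eqref{eq:zigzag} satisfy (a) by Example \ref{ex:excisive}, and they vanish for $Z=\varnothing$.
By Proposition \ref{reduction} we may assume $(\cX,Z)=(\cY\otimes\A^n,Y\times0)$.
If $n=0$, the two morphisms are sections of $\M(\cY\otimes\bcube)\to\M(\cY)$, and (CI) applies.

Let $n\geq1$.
Over $U_0$, the deformation space is $Y\times\A^n\times U_0$ with fiber coordinates $y=x/t$.
It is glued to $Y\times\A^n\times U_\infty$ by $x=ty$.
Thus $\cD_ZX$ is the vector bundle $Y\times R$ over $\cY\otimes\bcube$, the subscheme $Z\times\PP^1$ is its zero section, and $i_\nu$ is the inclusion of its restriction to $t=\nu$.
Lemma \ref{thom} identifies the morphism $i_\nu$ of \eqref{eq:zigzag} with the map between the vertical cofibers of
\[
\xymatrix{
\M(\cY\otimes H)\ar[r]^-{t=\nu}\ar[d]&\M(\cY\otimes H\otimes\bcube)\ar[d]\\
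\M(\cY\otimes\PP^n)\ar[r]^-{t=\nu}&\M(\cY\otimes(\overline R,[\infty])).
}
\]
The upper arrow is an equivalence by (CI), and the lower arrow by Lemma \ref{fiber}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{rem:log}
The logarithmic proof compares $R$ with $\A^n\times\PP^1$ through the blow-up of $o\times\infty$, applied to both terms of the cofiber that defines the Thom space.
With modulus, this meets an obstacle already for $n=1$.
The divisor $0\times\PP^1+\A^1\times\infty$ pulls back with multiplicity $2$ along the exceptional divisor.
The divisor needed for the Thom space of $R$ is the strict transform of $0\times\PP^1$ plus the pullback of $[\infty]$, which has multiplicity $1$ there.
So the blow-down is not a morphism of these modulus pairs.
In Lemma \ref{fiber} the zero section is not part of any divisor, and the problem does not arise.
\end{remark}

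\begin{remark}
When $Z$ is a divisor, our Gysin map is the one defined in \cite[\S5]{KMS}.
That paper uses the analogue of \eqref{eq:zigzag} for $\Bl_{Z\times0}(X\times\PP^1)$ and its exceptional divisor.
These contain $\Def_ZX$ and $\mathrm{N}_ZX$ as open neighborhoods of $Z\times\PP^1$ and $Z$, so excision identifies the two diagrams.
In higher codimension, the map of \cite{KMS} is glued along \eqref{eq:square} from the Gysin map of $E\subset\Bl_ZX$ and the zero section of $\mathrm{N}_ZX$.
Ours has the same description, by functoriality for the square of closed pairs with vertices $E\subset E$, $E\subset\Bl_ZX$, $Z\subset Z$ and $Z\subset X$.
\end{remark}

\end{document}
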